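\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{L-Equivalence Of Genus One Curves Of Degree 8, 9, 10 And 12}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a curve of genus one with a divisor of degree $n$ over a field of characteristic zero. For $a$ coprime to $n$ the curves $C$ and $\Pic^a(C)$ are derived equivalent, and for $n=5$ Shinder and Zhang showed that they are L-equivalent. We prove that they are L-equivalent for $n=8,9,10$, by constructing birational maps between twisted forms of Fano threefolds. We also treat $n=12$ for non-isotrivial curves over the function field of a complex curve.
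\end{abstract}

\section{Introduction And Notation}
Let $k$ be a field of characteristic zero, let $K_0(\mathrm{Var}_k)$ be the Grothendieck ring of varieties and let $\LL=[\mathbb{A}^1]$. Two varieties $X,Y$ are called L-equivalent if $\LL^N([X]-[Y])=0$ for some $N$. Kuznetsov and Shinder [KS] conjectured that derived equivalent simply connected varieties are L-equivalent. For abelian varieties the corresponding statement is false [E].

We say that a smooth projective curve $C$ of genus one has degree $n$ if it carries a $k$-rational divisor $D$ of degree $n$. By Antieau, Krashen and Ward [AKW], the curves derived equivalent to $C$ are the curves $\Pic^a(C)$ with $a$ coprime to $n$. Up to isomorphism $\Pic^a(C)$ depends only on the class of $a$ in $(\mathbb{Z}/n\mathbb{Z})^*/\{\pm1\}$.

When $n\le4$ or $n=6$ this group is trivial. When $n=5$, Shinder and Zhang [SZ] proved that $C$ and $\Pic^2(C)$ are L-equivalent, and left the higher degrees open. Their proof rests on the description of $C$ as a linear section of $\Gr(2,5)$. Lin and Shinder [LS] related the same two curves by a birational map of threefolds which blows up one and blows down the other. Hassett and Lai [HL] had used a map of this kind for K3 surfaces.

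In this paper we will settle the degrees $8$, $9$ and $10$, and obtain a partial result in degree $12$. We follow the strategy of [HL] and [LS]. The new point is to write $n=md$, to choose a line bundle of degree $d$ over an extension of degree $m$, and to use its conjugates to embed $C$ in a twisted form of a Fano threefold of Picard number $m$.

We fix some conventions. A bar over a variety denotes base change to an algebraic closure $\bar k$, and $G_k=\operatorname{Gal}(\bar k/k)$. We write $R_{F/k}$ for Weil restriction and $\rho$ for the geometric Picard number. A conic is a smooth projective geometrically connected curve of genus zero. If $U$ is a space of sections of a line bundle, then $\PP_U$ is the target of the map which it defines.

Our results are the following.
\begin{theorem}
Let $C/k$ be a curve of genus one and degree $8$. Then
$$\LL\left([C]-[\Pic^3(C)]\right)=0.$$
\end{theorem}
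\begin{theorem}
Let $C/k$ be a curve of genus one and degree $9$. Then
$$\LL\left([C]-[\Pic^2(C)]\right)=\LL\left([C]-[\Pic^4(C)]\right)=0.$$
\end{theorem}
\begin{theorem}
Let $C/k$ be a curve of genus one and degree $10$. Then
$$\LL\left([C]-[\Pic^3(C)]\right)=0.$$
\end{theorem}
\begin{theorem}
Let $k$ be the function field of a complex curve and let $C/k$ be a curve of genus one and degree $12$ with $j(C)\notin\mathbb{C}$. Then
$$\LL\left([C]-[\Pic^5(C)]\right)=0.$$
\end{theorem}

\noindent{\bf Remark}. We have not proved Theorem 1.4 over an arbitrary field. The birational map is constructed in general, but to compare the classes of its source and target we need rational points on them. The method gives nothing in prime degree.
\medskip

Section 2 contains two tools for working in $K_0(\mathrm{Var}_k)$ and some reductions. In Section 3 we compute the classes of the threefolds which occur. We construct the embeddings over $\bar k$ in Section 4 and the birational maps in Section 5. Theorems 1.1, 1.2 and 1.4 are proved in Section 6. Theorem 1.3 needs a rational point on an auxiliary quintic surface and is proved in Section 7. The last section gives consequences and examples.

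\section{The Grothendieck Ring}
\begin{lemma}
Let $T$ be a smooth irreducible $k$-variety, $t\in T(k)$, and let $\mathcal{C}\to T$ be a smooth proper family of curves of genus one. If the relation $\LL([C]-[\Pic^a(C)])=0$ holds for the generic fibre over $k(T)$, then it holds for $\mathcal{C}_t$ over $k$.
\end{lemma}
\begin{proof}
For a field $\kappa$ of characteristic zero there is a ring homomorphism $K_0(\mathrm{Var}_{\kappa((z))})\to K_0(\mathrm{Var}_\kappa)$ which sends the generic fibre of a smooth proper $\kappa[[z]]$-scheme to its special fibre [NS]. In particular it fixes $\LL$. Apply it successively along a complete flag of smooth locally closed subvarieties through $t$.
\end{proof}

The Hilbert scheme is smooth at $C\subset\PP^{n-1}$ and $j$ is non-constant on it. Replacing $k$ by its function field, we may assume in Theorems 1.1--1.3 that
\begin{equation}\tag{$*$}
k\text{ is Hilbertian and }j(C)\text{ is transcendental over }\mathbb{Q}.
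\end{equation}
In Theorem 1.4 this already holds.

\begin{lemma}
There is a group homomorphism $\nu:K_0(\mathrm{Var}_k)\to\mathbb{Z}$ with $\nu(\LL x)=\nu(x)$ such that, for $X$ smooth and projective, $\nu(X)$ is the rank of the intersection pairing on $CH^*(X)/2$ with values in $\mathbb{F}_2$.
\end{lemma}
\begin{proof}
The rank is finite because cycles modulo numerical equivalence form a finitely generated group. The radical of the pairing is an ideal, so it is stable under multiplication by Chern classes. The projective bundle and blow-up formulae therefore give $\nu(P)=r\nu(Z)$ for the projectivisation $P$ of a vector bundle of rank $r$ on $Z$, and $\nu(\mathrm{Bl}_ZX)=\nu(X)+(r-1)\nu(Z)$ for $Z$ smooth of codimension $r$. So $\nu$ respects the blow-up relations, which present $K_0(\mathrm{Var}_k)$ by [B]. Finally $\nu(\PP^1\times X)=2\nu(X)$.
\end{proof}

For a smooth connected curve, $\nu$ is $2$ if there is a closed point of odd degree and $0$ otherwise. Hence two conics with the same $\nu$ over every extension of $k$ have the same splitting fields, and are isomorphic. If $a$ is coprime to $n$, there are morphisms in both directions between $C$ and $\Pic^a(C)$. So $\Pic^a(C)$ again has degree $n$, and it has the same $\nu$ as $C$ over every extension.

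Now let $n=md$ with $m\ge2$ and $d\ge3$. Let $T_D$ be the irreducible $\bar k$-variety of tuples $(\cL_1,\ldots,\cL_m)$ of line bundles of degree $d$ on $\bar C$ with product $\OO(D)$.

\begin{lemma}
Let $k$ be Hilbertian and let $T^\circ\subset T_D$ be a dense open set. There are a field $F$ of degree $m$ over $k$ and a line bundle $\cL$ on $C_F$ whose conjugates form a point of $T^\circ$.
\end{lemma}
\begin{proof}
We may assume that $T^\circ$ is stable under permutations and consists of tuples with distinct entries. Consider the affine space of extensions
$$0\to\OO^{m-1}\to\mathcal{S}\to\OO(D)\to0.$$
Those for which $\mathcal{S}$ is geometrically semistable with Jordan--H\"older factors in $T^\circ$ form an open set, and there $\mathcal{S}\cong\bigoplus\cL_i$. Every tuple in $T^\circ$ occurs, since $\bigoplus\cL_i$ is globally generated and so has $m-1$ everywhere independent sections. The choice of a summand defines an \'etale cover of degree $m$ of this open set. It is irreducible, being dominated by the variety of tuples together with $m-1$ such sections and an isomorphism of the quotient with $\OO(D)$. So there is a $k$-point for which $F=\operatorname{End}(\mathcal{S})$ is a field, and then $\mathcal{S}$ is a line bundle on $C_F$.
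\end{proof}

\section{The Twisted Fano Threefolds}
We use the following smooth Fano threefolds, all of which have $b_3=0$.
\begin{center}
\begin{tabular}{|l|c|c|l|}\hline
 & $\rho$ & $-K^3$ & description over $\bar k$\\ \hline
$\Fl$ & 2 & 48 & divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$\\
$(\PP^1)^3$ & 3 & 48 & \\
$X_{28}$ & 2 & 28 & blow-up of a quadric along a rational normal quartic\\
$X_{30}$ & 3 & 30 & $B_{12}=B_{13}=B_{23}=0$ in $(\PP^2)^3$\\ \hline
\end{tabular}
\end{center}
Here $B_{ij}$ is a bilinear form on the $i$-th and $j$-th factors. By Prokhorov's classification [P1], a smooth Fano threefold $V/k$ with $\Pic(\bar V)^{G_k}\cong\mathbb{Z}$ and with $(\rho,-K^3)$ as in a row of the table is of the type in that row. The rationality of such forms was studied by Kuznetsov and Prokhorov [KP].

In each case $\Pic(\bar V)$ has a basis $H_1,\ldots,H_\rho$ which spans the nef cone. These classes give the projections, or for $X_{28}$ its two blow-downs to a quadric. We put $H=\sum H_i$. The action of $G_k$ on the $H_i$ defines an \'etale algebra $F(V)$. As $\rho\le3$, it is determined by the representation $\Pic(\bar V)\otimes\mathbb{Q}$.

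We first recall the two-ray game, in the numerical form used by Takeuchi [T]. Let $V$ be as above with $F(V)$ a field. Let $Y$ be its blow-up along a smooth geometrically connected curve, with exceptional divisor $E$. Put $A=-K_Y$ and $q(x,y)=A\cdot x\cdot y$, and write $q(x)=q(x,x)$.

\begin{lemma}
Suppose that $A$ is nef and big and is trivial on only finitely many curves. Then there is a smooth $Y^+$, equal to $Y$ or to its flop, with $[Y^+]=[Y]$, a Mori contraction $\varphi$ of $Y^+$ over $k$, and a geometrically effective class $\Theta=aH-bE$ with $a>0$, such that one of the following holds.
\begin{enumerate}
\item[(a)] $\varphi$ is a del Pezzo fibration with fibre class $\Theta$. Then $q(\Theta)=0$ and $A^2\Theta\le9$.
\item[(b)] $\varphi$ is a conic bundle and $q(\Theta)\in\{2,4\}$.
\item[(c)] $\varphi$ contracts $\Theta$ to $r\le\rho(V)$ geometric points. Then $q(\Theta)=-2r$ and $A^2\Theta\le4r$.
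\item[(d)] $\varphi$ is the blow-up of a smooth Fano threefold $V'$ with $\Pic(\bar V')^{G_k}\cong\mathbb{Z}$ along a smooth curve with $r\le\rho(V)$ geometric components of genus $g$, and $\Theta$ is the exceptional divisor. Then
$$q(\Theta)=r(2g-2),\qquad -K_{V'}^3=A^3+2A^2\Theta+q(\Theta).$$
\end{enumerate}
\end{lemma}
\begin{proof}
The cone of curves of $Y$ over $k$ has two rays, one of which is spanned by a fibre of $E$. If the other is $K$-negative, put $Y^+=Y$. Otherwise it defines a small crepant contraction $Y\to Y_0$ and we take the flop, which is smooth [K1] and preserves $A$ and $q$. The completed local ring of $Y_0$ at a singular closed point is a double point $x^2=f(y,z,w)$ over the residue field. By [K1] the flop is obtained there by composing $Y\to Y_0$ with $x\mapsto-x$. So the exceptional fibres of $Y$ and $Y^+$ are isomorphic over the residue field, and $[Y^+]=[Y]$.

The remaining ray $\mathcal{R}$ of $Y^+$ is $K$-negative, and we let $\varphi$ be its contraction. The four cases are Mori's classification [M], in its Galois equivariant form [P2]. In (c) and (d) the geometric components of the exceptional divisor are disjoint. In (b) the base is a smooth geometrically rational surface of invariant Picard number one with $\rho\le3$. So it is a form of $\PP^2$ or $\PP^1\times\PP^1$, and we take for $\Theta$ the pull-back of $\OO(1)$ or $\OO(1,1)$.

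The effective divisor $E$ is negative on the ray of $Y^+$ other than $\mathcal{R}$, so $E\cdot\mathcal{R}>0\ge\Theta\cdot\mathcal{R}$. Hence $\Theta$ is not a multiple of $E$, and $a>0$.
\end{proof}

In case (d) with $r=1$ the representations $\Pic(\bar V)\otimes\mathbb{Q}$ and $\Pic(\bar V')\otimes\mathbb{Q}$ are isomorphic. So $F(V')\cong F(V)$ whenever $V'$ is in the table.

For a quadratic field extension $F/k$ and a non-degenerate hermitian form $h$ of rank $3$, let $V_h\subset R_{F/k}\PP^2$ be the form of $\Fl$ defined by $h(x,x)=0$.

\begin{lemma}
Let $W$ be a form of $\Fl$ with $F(W)=F$ which is $k$-birational to $V_h$. Then $W\cong V_h$.
\end{lemma}
\begin{proof}
By the Lang--Nishimura lemma $W$ and $V_h$ have points over the same extensions of $k$. In particular $W(F)\ne\emptyset$, so the two planes to which $W_F$ maps are split and $W=V_{h'}$ for some $h'$. After scaling we may write $h=\langle u,v,uv\rangle$. Let $N$ be the norm form of $F/k$ and $q_h=N\otimes\langle u,v,uv\rangle$. This is a neighbour of the Pfister form $\pi_h=N\perp q_h$, so $V_h$ has a point over an extension exactly when $\pi_h$ becomes hyperbolic. Normalise $h'$ in the same way. Then $\pi_h$ and $\pi_{h'}$ have the same splitting fields, and so they are isomorphic. Witt cancellation gives $q_h\cong q_{h'}$, and Jacobson's theorem gives $h\cong h'$. See [Sc] for these facts.
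\end{proof}

\begin{lemma}
Let $X$ be of type $X_{30}$, with $F=F(X)$ and $X(k)$ Zariski dense. Then there is a conic $\Gamma$ with
$$[X]=[R_{F/k}\PP^1]+\LL([\Gamma]-[\PP^1]).$$
\end{lemma}
\begin{proof}
Take a general point $x=(x_1,x_2,x_3)\in X(k)$. Let $u_{ij}$ be the linear form $B_{ij}(\,\cdot\,,x_j)$ on the $i$-th plane. For $\{i,j,l\}=\{1,2,3\}$ the forms $u_{ij},u_{il}$ vanish at $x_i$. They are independent because the projection of $X$ to the other two planes is generically finite. Complete them to coordinates by a form $c_i$ with $c_i(x_i)=1$. Then
$$B_{ij}=c_iu_{ji}+c_ju_{ij}+b_{ij},$$
where $b_{ij}$ involves only the $u$'s. The strata below depend only on $x$ and so are defined over $k$.

Let $Z_i\subset X$ be the fibre over $x_i$. The equations show that the $Z_i$ are smooth rational curves which meet only at $x$. Their union has class $1+\LL[\Spec F]$.

Projection from the $x_i$ maps the complement $X^\circ$ to $R=R_{F/k}\PP^1$. The fibres are given by three affine linear equations in $c_1,c_2,c_3$ with determinant
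$$u_{12}u_{23}u_{31}+u_{21}u_{32}u_{13}.$$
The tangent space $T_xX$ is given by $u_{ij}+u_{ji}=0$. So the zero locus $\Delta\subset R$ of the determinant is the blow-up of $\PP(T_xX)$ at the tangent directions of the $Z_i$, and $[\Delta]=[\PP^2]+\LL[\Spec F]$. As $\Delta$ is smooth, the matrix of the system has rank exactly $2$ along it. The system is therefore soluble on the zero set $\Gamma_0\subset\Delta$ of a section of a line bundle, and $\Gamma_0\ne\Delta$ because $X$ is irreducible. Thus $X^\circ\to R$ is an isomorphism over $R\setminus\Delta$ and an $\mathbb{A}^1$-bundle over $\Gamma_0$, and its other fibres are empty. Adding up,
$$[X]=[R]+\LL([\Gamma_0]-[\PP^1]).$$
Since $X$ and $R$ have the same Hodge numbers, $\Gamma_0$ has the Hodge--Deligne polynomial of $\PP^1$. It is projective of pure dimension one. So it is geometrically irreducible and its normalisation is a conic $\Gamma$ which maps bijectively onto it. Hence $[\Gamma_0]=[\Gamma]$.
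\end{proof}

\begin{lemma}
Let $X$ be of type $X_{28}$, with $F=F(X)$ a field and $\nu(X_F)=6$. Then there are conics $Z,Z'$ and a form $W$ of $\Fl$, $k$-birational to $X$ and with $F(W)=F$, such that
$$[X]+\LL[Z]=[W]+\LL[Z'].$$
\end{lemma}
\begin{proof}
Over $F$ there are two conjugate blow-downs $X_F\to Q_i$, with centres $\Gamma_i$ and exceptional divisors $E_1=2H_1-H_2$ and $E_2=2H_2-H_1$. We have $6=\nu(Q_1)+\nu(\Gamma_1)$ and $\nu(Q_1)\le4$. So $\Gamma_1\cong\PP^1_F$.

The irreducible curves $Z$ with $H_1Z=H_2Z=1$ are the strict transforms of the lines of $Q_1$ which meet $\Gamma_1$ once. They form an irreducible surface. A general $Z$ meets each $E_i$ transversally in one point, and so gives a point $(p_1,p_2)\in\Gamma_1\times\Gamma_2$. This point determines $Z$, because the fibre over $p_2$ maps to a line of $Q_1$ not containing $p_1$, and only one line of $Q_1$ through $p_1$ meets it. The surface is therefore $k$-birational to $R_{F/k}\Gamma_1$, and we may choose a general $Z$ defined over $k$.

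Let $Y=\mathrm{Bl}_ZX$, so that $A=(H_1-E)+H_2$ and $A^3=22$. Let $f_i$ be the strict transform of the fibre of $E_i$ over $p_i$. Then $Af_i=0$, and $A$ has degree $1$ on the fibres of $E$. The hyperplanes through the image of $Z$ in $Q_1$ show that $H_1-E$ is non-negative on all remaining curves. If $A$ is trivial on such a curve then so is $H_2$, and the curve would come from a fibre of $E_2$ meeting $Z$. So $A$ is nef and is trivial only on $f_1$ and $f_2$.

We apply Lemma 3.1. With $c=a+b$ we have
$$q(\Theta)=2(15a^2-c^2),\qquad A^2\Theta=30a-4c.$$
As $b_3(Y^+)=0$, we have $g=0$ in case (d). So $15a^2-c^2\in\{0,\pm1,\pm2\}$. The value $0$ is impossible, and reduction modulo $3$ and $5$ leaves only $-1$. Then $c\le4a$ and $A^2\Theta\ge14a$, so we are in case (d) with $r=1$. A smooth Fano threefold has $-K^3\le64$, which forces $(a,c)=(1,4)$ and $-K_{V'}^3=48$. Take $W=V'$, and let $Z'$ be the centre of $\varphi$.
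\end{proof}

\section{Good Embeddings}
In this section we work over $\bar k$. We consider embeddings $C\subset V$ with $H_iC=d$ for all $i$, where $V$, $m=\rho(V)$ and $d$ are as follows. As before $Y=\mathrm{Bl}_CV$ and $A=-K_Y$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$n$ & $V$ & $m$ & $d$ & $A$ & $q(H)$ & $A^3$\\ \hline
8 & $\Fl$ & 2 & 4 & $2H-E$ & 12 & 16\\
9 & $(\PP^1)^3$ & 3 & 3 & $2H-E$ & 12 & 12\\
10 & $\Fl$ & 2 & 5 & $2H-E$ & 12 & 8\\
12 & $X_{30}$ & 3 & 4 & $H-E$ & 30 & 6\\ \hline
\end{tabular}
\end{center}
The form $q$ makes $\Pic(Y)$ an even lattice $\Lambda_n$ of signature $(1,m)$, whose pairing we write in this section as a product. We have $E^2=0$ and $EH_i=d$. For $i\ne j$ the pair $(H_i^2,H_iH_j)$ is $(0,2)$ if $n=9$, and $(2,4)$ otherwise.

We call the embedding {\bf good} if $|A|$ contains a smooth surface $S$ on which $A$ is ample. Then $A$ is nef and big. Since $q$ is non-degenerate, every surface in $Y$ meets $S$, and so has positive intersection with $A^2$. Hence $A$ is trivial on only finitely many curves. Being good is an open condition in families, because $H^1(Y,A)=0$ by Kawamata--Viehweg vanishing. We find good embeddings by starting from $S$, a method used for Picard number one in [BL] and [ACM].

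\begin{lemma}
Let $x\in\Lambda_n$ with $x^2=-2$. Then $Ex\ne0$. If $Ex>0$, then $Ax>0$ and $H_ix>0$ for all $i$.
\end{lemma}
\begin{proof}
Write $x=\sum a_iH_i+cE$, $s=\sum a_i$ and $N=\sum a_i^2$. Then $Ex=ds$ and $s^2\le mN$. The equation $x^2=-2$ reads
$$N=s^2+3cs+1\quad(n=9),\qquad N=2s^2+dcs+1\quad(n\ne9).$$
As $N\equiv s$ mod $2$, we have $s\ne0$. Let $s>0$.

Suppose $n\ne9$. If $N=1$ then $dc=-2$, so $N\ge2$. Eliminating $c$ gives
$$s\,H_ix=s^2+(s-a_i)^2+\sum_{j\ne i}a_j^2-1>0.$$
For $n=8,10,12$ the number $s\,Ax$ equals $4N-4$, $4N-4-s^2$ and $3N-3$ respectively. These are positive unless $n=10$ and $N=s=2$, which would give $10c=-7$.

Suppose $n=9$. At least two of the $a_i$ are non-zero, since otherwise $3cs=-1$. So
$$s\,H_ix=(s-a_i)^2+\sum_{j\ne i}a_j^2-1>0,\qquad s\,Ax=6N-6-s^2>0.$$
\end{proof}

\begin{lemma}
For each $n$ there is a good embedding over $\mathbb{C}$ such that $H^0(V,H_i)$ maps isomorphically onto a subspace $U_i\subset H^0(C,H_i)$. For $n=8,12$ and $i\ne j$, the kernel of $U_i\otimes U_j\to H^0(C,H_i+H_j)$ has dimension one.
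\end{lemma}
\begin{proof}
There is a projective K3 surface $S$ with $\Pic(S)=\Lambda_n$ [Mo]. By Lemma 4.1 no class of square $-2$ is orthogonal to $A$, so we may take $A$ to be ample. The same lemma shows that $E$ and the $H_i$ are nef and are positive on every $(-2)$-curve. So $|E|$ is an elliptic pencil with irreducible fibres. Let $C$ be a smooth fibre.

If $n=9$, the $|H_i|$ are elliptic pencils and $H_1+H_2$ is ample. They define a finite map $\psi:S\to(\PP^1)^3$.

If $n\ne9$, each $H_i$ is ample of square $2$ and so defines a finite double cover of $\PP^2$ [SD]. As $h^0(H_1+H_2)=8$, the image of $S$ in $\PP^2\times\PP^2$ satisfies a bilinear relation. It cannot have rank $1$. A relation of rank $2$ would identify two pencils without fixed components in $|H_1|$ and $|H_2|$. So the rank is $3$, and we get a finite map $\psi:S\to\Fl$.

In both cases the intersection numbers show that $\psi_*S$ is anticanonical. If $\psi$ were not birational onto its image, the image would have multidegree $(1,1,1)$ or $(1,1)$. Such a divisor contains a fibre of the projection which forgets the last factor, contradicting the ampleness of $H_1+H_2$ or $H_1$. So $S$ is the normalisation of a Gorenstein surface with trivial dualising sheaf. Since $K_S=0$ the conductor vanishes, and $\psi$ is an embedding.

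For $n=12$ consider also $\Gamma=H_1+H_2-H_3$. It has square $-2$ and is effective. We have $H\Gamma=10<HE$, so it contains no fibre of $|E|$. Since $E\Gamma=4$ is the least positive value of $E$, it is a smooth rational curve. It has bidegree $(2,2)$ in $\Fl$. It maps isomorphically onto a conic in each plane, because $H_1-\Gamma$ and $H_2-\Gamma$ are non-zero classes of $A$-degree $0$. By [MM] (No.\ 13 in Picard number three) and [P1], $V=\mathrm{Bl}_\Gamma\Fl$ is of type $X_{30}$. The surface $S$ lifts to an anticanonical divisor of $V$, and the third projection restricts to $H_3$.

In all cases the strict transform of $S$ in $Y$ shows that $C\subset V$ is good. For the last two assertions note that $H_i-E$ has negative $A$-degree, and that for $n=8,12$ the class $H_i+H_j-E$ has $A$-degree $0$. So neither is effective on $S$. Moreover $S$ satisfies only one bilinear relation for each pair $i\ne j$, because by symmetry it is anticanonical in the corresponding flag variety.
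\end{proof}

A map $C\to\Fl$ is given by two base point free triples $s_l\in H^0(\cL_1)$ and $t_l\in H^0(\cL_2)$ with $\sum s_lt_l=0$. We call it non-degenerate if both triples are linearly independent.

\begin{proposition}
Suppose that $j(C)$ is transcendental, and let $(\cL_i)$ be a general point of $T_D$.
\begin{enumerate}
\item[(i)] If $n=9$, general pencils $U_i\subset H^0(\cL_i)$ give a good embedding in $\prod\PP_{U_i}$.
\item[(ii)] If $n=8$ or $12$, general nets $U_i\subset H^0(\cL_i)$ satisfy exactly one bilinear relation for each pair $i\ne j$. These relations cut out a smooth threefold $V\subset\prod\PP_{U_i}$, and $C\to V$ is a good embedding.
\item[(iii)] If $n=10$, the non-degenerate maps $C\to\Fl$ given by $\cL_1,\cL_2$ form a smooth irreducible variety of dimension $18$, whose general member is a good embedding.
\end{enumerate}
\end{proposition}
\begin{proof}
In (iii) let $\mathcal{K}$ be the kernel of $s:\OO^3\to\cL_1$. The triple $t$ gives a sequence
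$$0\to\OO\to\mathcal{K}\otimes\cL_2\to\cL_2^2\otimes\cL_1^{-1}\to0.$$
If $H^1(\mathcal{K}\otimes\cL_2)\ne0$, this sequence splits by Serre duality. Then the globally generated bundle $\mathcal{K}^\vee$ has a summand of degree $0$, which must be trivial, and the $s_l$ are dependent. So $H^1$ vanishes, and the pairs $(s,t)$ form an open set in a vector bundle of rank $5$ over an open subset of $H^0(\cL_1)^3$.

Thus in all cases, letting $C$ and the $\cL_i$ vary, the data are parameterised by an irreducible variety over $\bar{\mathbb{Q}}$. The required properties define an open subset, which is non-empty by Lemma 4.2. It therefore meets the fibre over any transcendental $j$. A translation of $C$ makes the product of the $\cL_i$ equal to $\OO(D)$.
\end{proof}

\section{The Links}
Besides $E$, the lattice $\mathbb{Z}H\oplus\mathbb{Z}E$ contains a second primitive isotropic class $E'$, unique up to sign. We record it together with an integer $\beta$ and a type $V'$.
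\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$ & $E'$ & $A^2E'$ & $E$ & $\beta$ & $V'$\\ \hline
8 & $4H-3E$ & 16 & $2A-E'$ & 3 & $\Fl$\\
9 & $3H-2E$ & 9 & $3A-2E'$ & 5 & $X_{30}$\\
10 & $5H-3E$ & 10 & $5A-2E'$ & 7 & $X_{28}$\\
12 & $4H-5E$ & 12 & $4A-E'$ & 5 & $X_{30}$\\ \hline
\end{tabular}
\end{center}

\begin{proposition}
Let $C\subset V$ be an embedding over $k$ which is good over $\bar k$, and suppose that $F=F(V)$ is a field. Then there is a threefold $V'$ of the type in the table, $k$-birational to $V$ and with $F(V')=F$, such that
$$[V]+\LL[C]=[V']+\LL[\Pic^\beta(C)].$$
In particular $\nu(V_K)=\nu(V'_K)$ for every extension $K/k$.
\end{proposition}
\begin{proof}
We apply Lemma 3.1. For $n=8,9,10,12$ the number $q(aH-bE)$ equals
$$4a(3a-4b),\qquad6a(2a-3b),\qquad4a(3a-5b),\qquad6a(5a-4b)$$
respectively. As $b_3(Y^+)=b_3(Y)=2$, we have $rg\le1$ in case (d). So if $q(\Theta)\ne0$, then it is $2$, $4$ or $-2r$ with $r\le m$. The only solution with $a>0$ is $\Theta=H-E$ for $n=8$ or $9$. But then $A^2\Theta$ is $0$ or $-3$, which is impossible for an effective class. Hence $q(\Theta)=0$, and $\Theta$ is a positive multiple of $E'$.

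Suppose we are in case (a). Then $n=9$, $\Theta=E'$ and the geometric generic fibre is $\PP^2$. Let $x=\sum a_iH_i+cE$ be a component of a fibre over $\bar k$, and put $s=\sum a_i$. From $q(x,E')=0$ we get $2s=-9c$, so that $A^2x=5s+18c=s$ is a positive multiple of $9$. As $A^2E'=9$, all fibres are irreducible. This gives $\rho(Y)=2$, which is false.

We are therefore in case (d) with $r=g=1$. An exceptional divisor is primitive, so $\Theta=E'$. Then $-K_{V'}^3=A^3+2A^2E'$ is $48,30,28,30$ respectively and $\rho(V')=m$, which identifies the type of $V'$. If $C'\subset V'$ is the centre of $\varphi$, then $[V]+\LL[C]=[V']+\LL[C']$.

It remains to identify $C'$. The only rational curves in $E'$ are its fibres $f$, and $Af=1$. So $E'$ contains no flopped curve, and a general $f$ lies in the open set $Y^\circ$ common to $Y$ and $Y^+$. Since $Af=1$ and $E'f=-1$, the table gives $Ef=\beta$. Projecting $E\cap f$ to $C$ defines a $k$-morphism
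$$\gamma:C'\to\Pic^\beta(C).$$

To see that $\gamma$ is an isomorphism we may work over $\mathbb{C}$. Take two general loops on $C'$ with intersection number $1$. The fibres over them sweep out two $3$-cycles in $Y^\circ$ with intersection number $\pm1$. These cycles therefore form a basis of $H_3(Y,\mathbb{Z})\cong\mathbb{Z}^2$. Intersection with $E$ followed by projection is an isomorphism $H_3(Y,\mathbb{Z})\to H_1(C,\mathbb{Z})$, and it sends the cycle over a loop to the image of that loop under $\gamma$. So $\gamma$ is an isomorphism on $H_1$, and hence an isomorphism.

The last assertion follows from Lemma 2.2 and the discussion after it.
\end{proof}

In each case $\beta$ generates $(\mathbb{Z}/n\mathbb{Z})^*/\{\pm1\}$. So, to prove the theorems, it is enough to find a good embedding over $k$ with $F(V)$ a field and to show that $[V]=[V']$.

\section{The Degrees 8, 9 And 12}
Assume $(*)$ and let $n\in\{8,9,12\}$. Choose $F$ and $\cL$ by Lemma 2.3, so that Proposition 4.3 applies to the conjugates of $\cL$. Choose a subspace $U\subset H^0(C_F,\cL)$, of dimension $2$ if $n=9$ and $3$ otherwise. The $k$-points of the Weil restriction of a projective space are dense, so we may assume that the conjugates $U_i$ of $U$ are general. The threefold $V$ of Proposition 4.3 is determined by the $U_i$. It therefore descends to a subvariety of $R_{F/k}\PP_U$, and Proposition 5.1 applies to $C\subset V$.

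We now prove Theorem 1.1.
\begin{proof}
Here $V=V_h$ for some hermitian form $h$, and $V'$ is a form of $\Fl$ which is birational to it and has $F(V')=F$. By Lemma 3.2, $V'\cong V$.
\end{proof}

We now prove Theorem 1.2.
\begin{proof}
Here $V=R_{F/k}\PP^1$ is $k$-rational, so $V'(k)$ is dense. By Lemma 3.3,
$$[V']=[V]+\LL([\Gamma]-[\PP^1]).$$
Since $\nu(V')=\nu(V)$, the conic $\Gamma$ has a point of odd degree. So $\Gamma\cong\PP^1$ and $[V']=[V]$.
\end{proof}

We now prove Theorem 1.4.
\begin{proof}
A smooth projective rationally connected variety over the function field of a complex curve has a dense set of rational points ([GHS] and [K2], IV.6.10). So Lemma 3.3 applies to both $V$ and $V'$, and gives
$$[V']-[V]=\LL([\Gamma']-[\Gamma])$$
for two conics $\Gamma,\Gamma'$. By Proposition 5.1 these have the same $\nu$ over every extension of $k$. So they are isomorphic.
\end{proof}

\section{The Degree 10}
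When $d=5$, two general nets satisfy no bilinear relation, so we have to work to find a map to a flag variety over $k$. Assume $(*)$ and choose $F$ and $\cL$ by Lemma 2.3, so that Proposition 4.3 applies. In this section a prime on a bundle, section or homomorphism over $F$ denotes its conjugate. We have $\cL\not\cong\cL'$. If $C(F)\ne\emptyset$, then $\Pic^3(C)\cong C$. So we assume that $C(F)=\emptyset$, and then every divisor on $C_F$ has degree divisible by $5$.

We use Atiyah's description of vector bundles on $\bar C$ [A]. Let $B$ be a general extension of $\cL'$ by $\OO$ over $F$. It is the unique stable bundle of rank $2$ with determinant $\cL'$. It is globally generated, $h^0(B)=5$, and its line subbundles have degree at most $2$. In particular any three independent sections generate $B$ generically. The space $\Hom(B,\cL)$ has dimension $5$. Its general member is surjective, with kernel $M=\cL'\otimes\cL^{-1}$.

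For the moment we work over $\bar k$, and take any surjections $e_1:B\to\cL$ and $e_2:B'\to\cL'$. They are injective on sections, and their kernels give a subbundle $\OO=M\otimes M^{-1}$ of $B\otimes B'$. Let
$$\mu:H^0(B)\otimes H^0(B')\to H^0(B\otimes B')$$
be the multiplication map, and let $\Omega$ be the preimage of the line $H^0(M\otimes M^{-1})$. The kernel $N$ of $H^0(B)\otimes\OO\to B$ is the image of $B$ under a derived autoequivalence, and so is stable, of rank $3$ and degree $-5$. Thus $N\otimes B'$ is semistable of degree $5$. It follows that $\mu$ is surjective with a kernel of dimension $5$, and that $\dim\Omega=6$.

Let $\Sigma^\circ\subset\PP(\Omega)$ be the set of $\tau$ such that $\mu(\tau)\ne0$ and
$$(e_1\otimes e_2)\tau=\sum_{l=1}^3s_l\otimes t_l$$
for two linearly independent base point free triples $s,t$.

\begin{lemma}
The set $\Sigma^\circ$ is contained in a normal integral surface $\Sigma\subset\PP(\Omega)$ of degree $5$, which is a linear section of $\Gr(3,5)$.
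\end{lemma}
\begin{proof}
Consider the map
$$\Lambda^3H^0(B)\to H^0(N\otimes\cL'),\qquad u_1\wedge u_2\wedge u_3\mapsto\sum_{\text{cyclic}}u_1\otimes(u_2\wedge u_3).$$
Both spaces have dimension $10$. A non-zero trivector in dimension $5$ has contractions $u\wedge v$ and $u\wedge w$ with $u,v,w$ independent, and these cannot both vanish in $H^0(\det B)$. So the map is injective, and we use it to identify the two spaces.

View $\tau\in\Omega$ as a map $B'^\vee\to H^0(B)\otimes\OO$. The dual of $e_2$ gives
$$0\to\cL'^{-1}\to B'^\vee\to M\to0,$$
and by the definition of $\Omega$ the map $\tau$ sends $\cL'^{-1}$ into $N$. This defines a linear map $\lambda:\Omega\to\Lambda^3H^0(B)$. It is injective because $\Hom(M,\OO)=0$. For the same reason, if $\lambda(\tau)$ spans $\Lambda^3U$ for a subspace $U$ of dimension $3$, then $\tau\in U\otimes H^0(B')$. So every point of
$$\Sigma=\PP(\Omega)\cap\Gr(3,H^0(B))$$
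is a tensor of rank at most $3$.

Let $\tau\in\Sigma^\circ$, so that $\tau\in U\otimes H^0(B')$ with $\dim U=3$. The subsheaf of $B$ generated by $U$ contains $M$, since $\mu(\tau)\ne0$, and it surjects onto $\cL$. So $U$ generates $B$. The kernel of $U\otimes\OO\to B$ is then $\Lambda^3U\otimes\cL'^{-1}$, and $\lambda(\tau)\in\Lambda^3U$. Thus $\Sigma^\circ\subset\Sigma$.

Now let $\tau\ne0$ have rank at most $3$ and satisfy $\mu(\tau)=0$. Then $\tau$ maps $B'^\vee$ into the kernel of $U\otimes\OO\to B$ for some $U$ of dimension $3$, and this kernel has rank one. By this and the symmetric statement, $\tau\in H^0(P_1)\otimes H^0(P_2)$ for line subbundles $P_1\subset B$ and $P_2\subset B'$. A tensor of rank one is not killed by $\mu$. So $P_1$ and $P_2$ have degree $2$, and $\tau$ is a relation between two base point free pencils. Hence $P_1\cong P_2$, and $\tau$ is the unique such relation. Every line bundle of degree $2$ embeds uniquely in $B$ and in $B'$. So these $\tau$ form the image of an injective morphism from $\Pic^2(\bar C)$.

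The hyperplane section $\Sigma_0=\Sigma\cap\PP(\ker\mu)$ has dimension at least one, so it is supported on this curve of geometric genus one. It is then a dimensionally transverse linear section of $\Gr(3,5)$, and so is Cohen--Macaulay of degree $5$ and arithmetic genus $1$. Its support is not a line, so it is reduced, and therefore smooth. It follows that $\Sigma$ is an integral Cohen--Macaulay surface with isolated singularities.
\end{proof}

\begin{lemma}
For general $(e_1,e_2)$ the set $\Sigma^\circ$ is dense in $\Sigma$.
\end{lemma}
\begin{proof}
A non-degenerate map $(s,t)$ given by $\cL,\cL'$ determines bundles $B_1=\OO^3/t(\cL'^{-1})$ and $B_2=\OO^3/s(\cL^{-1})$, and surjections $e_1:B_1\to\cL$ and $e_2:B_2\to\cL'$. Three general sections of $B$ and a surjection $B\to\cL$ give such a map with $B_1$ stable. By symmetry and Proposition 4.3(iii), both $B_1$ and $B_2$ are stable for a general map, so that $B_1\cong B$ and $B_2\cong B'$.

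The identity tensor of $\OO^3\otimes\OO^3$ gives $\tau\in H^0(B)\otimes H^0(B')$. The section $\mu(\tau)$ is killed by $e_1\otimes1$ and by $1\otimes e_2$, and it is non-zero because the identity has rank $3$. Also $(e_1\otimes e_2)\tau=\sum s_l\otimes t_l$. So $\tau\in\Sigma^\circ$, and $\tau$ determines the map up to $\mathrm{PGL}_3$.

The maps modulo $\mathrm{PGL}_3$ form a family of dimension $10$, and $(e_1,e_2)$ varies in $\PP^4\times\PP^4$. By Lemma 7.1 the fibres have dimension at most $2$. So for general $(e_1,e_2)$ the fibre, and hence $\Sigma^\circ$, has dimension $2$.
\end{proof}

\begin{proposition}
There are a hermitian form $h$ and a non-degenerate map $C\to V_h$ over $k$ which is given by $\cL$ and $\cL'$.
\end{proposition}
\begin{proof}
Choose $e:B\to\cL$ over $F$ such that $(e,e')$ is general. Conjugation composed with the exchange of the two factors is a descent datum on $\Omega$ which preserves $\Sigma^\circ$. By Lemma 7.2 the surface $\Sigma$ is defined over $k$. It is a normal Gorenstein surface with $-K_\Sigma=\OO(1)$. By [HW] it is either a cone over a curve of genus one, or a quintic del Pezzo surface with at most rational double points. In the first case the vertex is a $k$-point. In the second case there is a $k$-point by [Sw] and [CT].

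Applying $e\otimes e'$ to this point gives a non-zero hermitian tensor of rank $r\le3$ in the kernel of $H^0(\cL)\otimes H^0(\cL')\to H^0(\cL\otimes\cL')$. After diagonalising it we have
$$\sum_{l=1}^rc_l\,s_ls_l'=0,\qquad c_l\in k^*,$$
with $s_1,\ldots,s_r\in H^0(C_F,\cL)$ independent. Clearly $r\ge2$. The base divisor of the $s_l$ is defined over $F$ and has degree at most $3$, so it is zero. If $r=2$, then $s_1$ and $s_2'$ have the same divisor, which contradicts $\cL\not\cong\cL'$. So $r=3$, and we take $h=\langle c_1,c_2,c_3\rangle$.
\end{proof}

We now prove Theorem 1.3.
\begin{proof}
By Propositions 4.3(iii) and 7.3, the non-degenerate maps $C\to V_h$ given by $\cL$ and $\cL'$ form a smooth geometrically irreducible $k$-variety with a $k$-point. By Lemma 2.1 we may replace $k$ by its function field. Then $F$ remains a field, and we have a good embedding $C\subset V=V_h$.

Proposition 5.1 gives $V'$ of type $X_{28}$ with $\nu(V'_F)=\nu(V_F)=6$. By Lemma 3.4,
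$$[V']+\LL[Z]=[W]+\LL[Z'],$$
and $W\cong V$ by Lemma 3.2. As $V$ and $V'$ have the same $\nu$ over every extension of $k$, so do the conics $Z$ and $Z'$. Hence $Z\cong Z'$ and $[V']=[V]$.
\end{proof}

\section{Derived Equivalent Curves}
\begin{corollary}
Let $C/k$ be a curve of genus one and index $8$, $9$ or $10$. Then every smooth projective curve derived equivalent to $C$ is L-equivalent to $C$. The same holds in index $12$ under the hypotheses of Theorem 1.4.
\end{corollary}
\begin{proof}
Combine Theorems 1.1--1.4 with the description of derived equivalent curves in [AKW].
\end{proof}

\noindent{\bf Remark}. The factor $\LL$ cannot be removed. Suppose that $C$ has period $n$ and that $j(C)\ne0,1728$. The only automorphisms of the Jacobian are $\pm1$, so $\Pic^a(C)\cong C$ only if $a\equiv\pm1$ mod $n$. Smooth projective varieties with the same class are stably birational ([LL], or [B] over any field of characteristic zero), and stably birational curves of genus one are isomorphic. So $[C]\ne[\Pic^a(C)]$ for all other $a$.
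\medskip

\noindent{\bf Example}. By a theorem of Sharif [Sh], every elliptic curve over a number field has infinitely many torsors whose period and index are both $n$. Take an elliptic curve over $\mathbb{Q}$ with $j\ne0,1728$. For $n=8$ and $n=10$ we obtain infinitely many pairs of non-isomorphic L-equivalent curves over $\mathbb{Q}$ with this Jacobian. For $n=9$ we obtain infinitely many triples $C$, $\Pic^2(C)$, $\Pic^4(C)$ of pairwise non-isomorphic L-equivalent curves.

\end{document}
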